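\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{propintro}[thmintro]{Proposition}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{exl}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\MVal}{\mathbf{MVal}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\title[Minkowski Valuations beyond Crofton Measures]{Isoperimetric Inequalities for\\ Minkowski Valuations beyond Crofton Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

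\begin{document}

\begin{abstract}
It is proved that, in dimensions $n\ge7$, Euclidean balls maximize the polar volume product of every non-trivial even Minkowski valuation of degree $n-1$ compatible with rigid motions. This was known only for valuations with a non-negative spherical Crofton distribution. The result is the top degree case of a sharp inequality for the valuations of arbitrary degree generated by origin-symmetric bodies of revolution. For generating bodies with a convex profile, the inequality is obtained for all $n\ge3$ and without symmetry. Finally, maximizers are shown to exist for all non-trivial even Minkowski valuations, whereas the volume products of the mean section operators of degree at most $n/2$ are unbounded.
\end{abstract}

\maketitle

\section{Introduction}

Several classical inequalities of the Brunn--Minkowski theory can be sharpened by placing the volume of a polar body between their two sides. Let $\K^n$, $n\ge3$, be the space of convex bodies (non-empty compact convex sets) in $\R^n$, and let $B^n$ be the Euclidean unit ball, of volume $\kappa_n$. We write $h(K,\cdot)$, $K^\circ$, $V_n(K)$, $W_j(K)$, and $S_j(K,\cdot)$ for the support function, polar body, volume, quermassintegrals, and area measures of $K\in\K^n$. The model case concerns the projection bodies $\Pi_iK$ of order $1\le i\le n-1$, normalized by $\Pi_iB^n=\kappa_{n-1}B^n$. By results of Petty~\cite{Pet71} and Lutwak~\cite{Lut85}, every $K$ with non-empty interior satisfies
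\begin{equation}\label{eq:LP}
W_{n-i}(K)^n\ge\frac{\kappa_n^{n+1}}{\kappa_{n-1}^n}V_n(\Pi_i^\circ K)^{-1}\ge\kappa_n^{n-i}V_n(K)^i .
\end{equation}

The maps $\Pi_i$ are \emph{Minkowski valuations}, that is, maps $\Phi:\K^n\to\K^n$ with $\Phi K+\Phi L=\Phi(K\cup L)+\Phi(K\cap L)$ whenever $K\cup L$ is convex. Let $\MVal_i$, $1\le i\le n-1$, denote the cone of Minkowski valuations which are continuous, translation invariant, $\mathrm{SO}(n)$ equivariant, and homogeneous of degree $i$. In view of \eqref{eq:LP}, one would like to know for which $\Phi_i\in\MVal_i$ the volume product
\begin{equation}\label{eq:prod}
V_n(\Phi_i^\circ K)\,V_n(K)^i
\end{equation}
is maximized by Euclidean balls among bodies with non-empty interior.

Hofst\"atter, Kniefacz, and Schuster~\cite{HKS} showed that if $\Phi_i$ is \emph{even}, that is, $\Phi_i(-K)=\Phi_iK$, then $h(\Phi_iK,\cdot)$ is the convolution of the projection function $E\mapsto V_i(K|E)$ on the Grassmannian $\Gr_{i,n}$ with a unique \emph{spherical Crofton distribution}. Their main theorem states that if this distribution is non-negative and $\Phi_iB^n=\kappa_{n-1}B^n$, then
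\begin{equation}\label{eq:HKS}
W_{n-i}(K)^n\ge\frac{\kappa_n^{n+1}}{\kappa_{n-1}^n}V_n(\Phi_i^\circ K)^{-1}\ge A_{n-i}(K)^n,
\end{equation}
where $A_{n-i}$ is Lutwak's affine quermassintegral. Together with the inequality of Milman and Yehudayoff~\cite{MY}, this shows that balls maximize \eqref{eq:prod} for such $\Phi_i$. They are the only maximizers, except for the multiples of $K\mapsto K+(-K)$ and of $\Pi_{n-1}$, for which the maximizers are the ellipsoids \cite[Corollary~C]{HKS}. Earlier cases are due to Haberl and Schuster~\cite{HaS} for $i=n-1$, Hofst\"atter and Schuster~\cite{HoS} for $i=1$, and Berg and Schuster~\cite{BS}.

Since then, the monotone Minkowski valuations have been classified~\cite{BO}, log-concavity inequalities for mean section bodies have been found~\cite{BOS}, and proofs of Petty's conjecture on the volume of $\Pi_{n-1}K$ have appeared (see \cite{OAI} and the references there). To our knowledge, however, \cite{HKS} still contains the most general sharp bound on \eqref{eq:prod} for even valuations. Its proof applies Jensen's inequality to the Crofton measure, so it cannot do without the sign condition.

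The purpose of this article is to obtain sharp bounds without that condition. Fix $\bar e\in\Sp$. If $L\in\K^n$ is a body of revolution about $\R\bar e$, then $h(L,v)=f(\pair{\bar e}{v})$ on $\Sp$ for a function $f\in C[-1,1]$, the \emph{profile} of $L$. The valuation $\Phi_i\in\MVal_i$ \emph{generated by} $L$ is given by
\begin{equation}\label{eq:gen}
h(\Phi_iK,u)=\int_{\Sp}f(\pair uv)\,dS_i(K,v),\qquad u\in\Sp .
\end{equation}
Segments generate the multiples of $\Pi_i$. By a theorem of Schuster~\cite{Schu}, \emph{every} even element of $\MVal_{n-1}$ is generated by an origin-symmetric $L$. In this degree, the Crofton distribution is non-negative only if $L$ is a zonoid.

Our first result holds in all dimensions and does not require $L$ to be symmetric.

\begin{propintro}\label{A}
Let $\Phi_i\in\MVal_i$ be generated by a body of revolution $L$ whose profile is a convex function on $[-1,1]$, and let $\Phi_iB^n=\kappa_{n-1}B^n$. If $K\in\K^n$ has non-empty interior, then
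\begin{equation}\label{eq:main}
W_{n-i}(K)^n\ge\frac{\kappa_n^{n+1}}{\kappa_{n-1}^n}V_n(\Phi_i^\circ K)^{-1}\ge\bigl(\kappa_nW_{n-i-1}(K)^i\bigr)^{\frac n{i+1}} .
\end{equation}
Equality holds on the right if and only if $K$ is a Euclidean ball, or $i=n-1$, $L$ is a segment, and $K$ is an ellipsoid.
\end{propintro}

The left hand inequality is known \cite[Proposition~4.2]{HKS} and is included for comparison. The last term in \eqref{eq:main} is at least $\kappa_n^{n-i}V_n(K)^i$. With our main result, we reach all origin-symmetric generating bodies.

\begin{thmintro}\label{B}
Let $n\ge7$ and let $\Phi_i\in\MVal_i$ be generated by an arbitrary origin-symmetric body of revolution $L$, with $\Phi_iB^n=\kappa_{n-1}B^n$. Then \eqref{eq:main} holds for every $K\in\K^n$ with non-empty interior, with the same equality conditions as in Proposition~\ref{A}.
\end{thmintro}

Combining these results with \eqref{eq:HKS} gives the following extension of \cite[Corollary~C]{HKS}.

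\begin{corintro}\label{C}
Suppose that $\Phi_i=\Phi_i'+\Phi_i''$ is non-trivial, where $\Phi_i'\in\MVal_i$ is even with non-negative spherical Crofton distribution and $\Phi_i''$ is a non-negative multiple of a valuation from Proposition~\ref{A} or Theorem~\ref{B}. Then Euclidean balls maximize \eqref{eq:prod}. They are the only maximizers, unless $\Phi_i$ is a multiple of $K\mapsto K+(-K)$ or of $\Pi_{n-1}$.

In particular, for $n\ge7$ this holds for every non-trivial even $\Phi_{n-1}\in\MVal_{n-1}$.
\end{corintro}

For all $n\ge3$ and $2\le i\le n-1$, Corollary~\ref{C} covers even valuations whose Crofton distribution is not even a signed measure (Example~\ref{ex}). Let us also say what is not achieved. We expect Theorem~\ref{B} to hold for $3\le n\le6$ as well, but our estimates do not reach these dimensions. In degrees $i\le n-2$, we do not treat all even valuations. Finally, we leave open whether the lower bound $A_{n-i}(K)^n$ from \eqref{eq:HKS} persists for the new valuations.

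Our last result needs no restriction on dimension or degree. For $2\le j\le n$, the mean section operator $\mathrm M_j\in\MVal_{n+1-j}$ of Goodey and Weil~\cite{GW}, centered as in \cite{BOS}, is defined by
\[
h(\mathrm M_jK,u)=\int_{\Gr_{j,n}}\int_{F^\perp}h\bigl(K\cap(F+y)-s(K\cap(F+y)),u\bigr)\,dy\,dF,
\]
where $s$ is the Steiner point and empty sections contribute zero.

\begin{thmintro}\label{D}
For every non-trivial even $\Phi_i\in\MVal_i$, the volume product \eqref{eq:prod} attains a finite maximum. For $1\le i\le n/2$ and $\Phi_i=\mathrm M_{n+1-i}$, it is unbounded.
\end{thmintro}

The first part removes the hypothesis of \cite[Theorem~D]{HKS} for even valuations. The second part was known for $i=1$, see \cite{HoS}. It was asked in \cite[Remark~5.3]{HKS} whether there are unbounded examples of higher degree, or even ones of degree $1$. By Theorem~\ref{D}, the former exist for $2\le i\le n/2$, and the latter do not.

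\section{Background material}

In this section we fix notation, list the classical inequalities that we use, and reduce \eqref{eq:main} to an inequality which is linear in the profile. General references are \cite{Sch} and, for spherical harmonics, \cite{Gro}.

Integrals over spheres and Grassmannians refer to invariant probability measures unless another measure is named, and $\|\varphi\|_p=(\int|\varphi|^p)^{1/p}$ for $p\neq0$. The volume radius of $C\in\K^n$ is $\vr(C)=(V_n(C)/\kappa_n)^{1/n}$. For a function $f$ on $[-1,1]$, we put
\[
[f]=\int_{\Sp}f(\pair{\bar e}{u})\,du=p_n\int_{-1}^1f(t)(1-t^2)^{\frac{n-3}2}dt,\qquad
p_n=\frac{(n-1)\kappa_{n-1}}{n\kappa_n}=\frac{\Gamma(\frac n2)}{\sqrt\pi\,\Gamma(\frac{n-1}2)} .
\]
The log-convexity of $\Gamma$ gives $p_n^2\le(n-1)/(2\pi)$.

Let $f$ be the profile of a body of revolution $L$, and set
\[
\A_1f=f-tf',\qquad \A_2f=\A_1f+(1-t^2)f'' .
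\]
For almost every $v\in\Sp$, with $t=\pair{\bar e}v$, we have $\nabla h(L,v)=\A_1f(t)v+f'(t)\bar e$. Hence $\sqrt{1-t^2}\,\A_1f(t)$ is the distance of this support point from the axis. In particular, $\A_1f\ge0$, and $[\A_1f]>0$ unless $L\subseteq\R\bar e$. If $h(L,\cdot)$ is smooth, its Hessian $D^2h(L,v)$ on $v^\perp$ has the eigenvalue $\A_2f(t)$ in the direction $\bar e|v^\perp$ and the eigenvalue $\A_1f(t)$ on the orthogonal complement (see \cite{OS}).

The Aleksandrov--Fenchel inequality implies (see \cite[Chapter~7]{Sch})
\begin{equation}\label{eq:AF}
V(K[i],C,B^n[n-i-1])^{i+1}\ge W_{n-i-1}(K)^i\,W_{n-i-1}(C)
\end{equation}
and, for $1\le j<k\le n$,
\begin{equation}\label{eq:quer}
\bigl(W_{n-j}(C)/\kappa_n\bigr)^{1/j}\ge\bigl(W_{n-k}(C)/\kappa_n\bigr)^{1/k}.
\end{equation}
If $C$ has non-empty interior, equality in \eqref{eq:quer} holds only for balls. For $C$ of class $C^2_+$, the affine isoperimetric inequality \cite[Section~10.5]{Sch} states that the $L^{n(n-1)/(n+1)}$ norm of $(\det D^2h(C,\cdot))^{1/(n-1)}$ is at most $\vr(C)$. The exponent exceeds $1$, so
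\begin{equation}\label{eq:aff}
\vr(C)\ge\int_{\Sp}\bigl(\det D^2h(C,v)\bigr)^{\frac1{n-1}}dv .
\end{equation}

Adapting a notion from \cite{OAI}, we call a finite Borel measure $\mu\ge0$ on $\Sp$ \emph{admissible} if
\[
\int_{\Sp}h(C,v)\,d\mu(v)\ge\vr(C)\qquad\text{for all }C\in\K^n .
\]
Testing with points and with $B^n$ shows that $\mu$ has its centroid at the origin and total mass $|\mu|\ge1$. A positive $\varphi\in C(\Sp)$ is called \emph{normalized} if $\|\varphi\|_{n/(n+1)}=1$. We write
\[
I_f(\varphi,\mu)=\int_{\Sp}\int_{\Sp}f(\pair uv)\varphi(u)\,du\,d\mu(v)
\]
and consider the inequality
\begin{equation}\label{eq:star}
I_f(\varphi,\mu)\ge[f]\qquad\text{for all normalized $\varphi$ and all admissible $\mu$.}\tag{$*$}
\end{equation}
We say that $f$ satisfies \eqref{eq:star} \emph{strictly} if, in addition, the inequality is strict whenever $|\mu|>1$.

If $f$ is the profile of a body $L$ which is not a point, then for positive $\varphi\in C(\Sp)$,
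\[
h(G_f\varphi,v)=\int_{\Sp}f(\pair uv)\varphi(u)\,du
\]
defines a convex body $G_f\varphi$ with non-empty interior, namely a weighted Minkowski integral of rotated copies of $L$. The next lemma follows Lutwak's passage from the centroid inequality to the projection inequality~\cite{Lut86}.

\begin{lem}\label{lem:red}
Let $\Phi_i$ be generated by a body of revolution whose profile $f$ satisfies \eqref{eq:star}, and let $\Phi_iB^n=\kappa_{n-1}B^n$. Then \eqref{eq:main} holds. If $f$ satisfies \eqref{eq:star} strictly, or if $i\le n-2$, then there is equality on the right precisely for balls.
\end{lem}

\begin{proof}
Scale $K$ so that $W_{n-i-1}(K)=\kappa_n$, and let $\mu=S_i(K,\cdot)/(n\kappa_n)$. By \eqref{eq:AF} and \eqref{eq:quer},
\begin{equation}\label{eq:adm}
\int_{\Sp}h(C,v)\,d\mu(v)\ge\bigl(W_{n-i-1}(C)/\kappa_n\bigr)^{\frac1{i+1}}\ge\vr(C),
\end{equation}
so $\mu$ is admissible. Its mass $|\mu|=W_{n-i}(K)/\kappa_n$ equals $1$ only if $K$ is a ball. The function $H=h(\Phi_iK,\cdot)/(n\kappa_n)$ is positive, and $\kappa_{n-1}=n\kappa_n[f]$. In polar coordinates, \eqref{eq:main} becomes
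\[
[f]\,|\mu|\ge\|H\|_{-n}\ge[f].
\]
The first inequality holds because $\|H\|_1=[f]|\mu|$. For the second, note that $\varphi=(H/\|H\|_{-n})^{-n-1}$ is normalized and $I_f(\varphi,\mu)=\|H\|_{-n}$.

Balls clearly give equality. Conversely, let $I_f(\varphi,\mu)=[f]$. If $f$ satisfies \eqref{eq:star} strictly, then $|\mu|=1$. Now let $i\le n-2$ and put $G=G_f\varphi$. Applying \eqref{eq:star} to the admissible measure $S_{n-1}(G,\cdot)/(n\kappa_n\vr(G)^{n-1})$ gives $\vr(G)\ge[f]$. Thus there is equality throughout \eqref{eq:adm} for $C=G$. It follows that $G$ is a ball of radius $[f]$, so $I_f(\varphi,\mu)=[f]|\mu|$, and again $|\mu|=1$.
\end{proof}

\section{Proof of Proposition \ref{A}}

In this section, we prove \eqref{eq:star} for convex profiles, with a remainder term that will be needed for Theorem~\ref{B}. The body $G_f\varphi$ does not behave well under Steiner symmetrization, so we compare it with bodies that do.

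For a bounded measurable set $M\subseteq\R^n$ and $0<\delta<V_n(M)$, let
\[
Z_\delta M=\Bigl\{\int_{\R^n}x\,g(x)\,dx:\ 0\le g\le\mathbf 1_M,\ \int_{\R^n}g(x)\,dx=\delta\Bigr\}.
\]
Up to the factor $\delta$, this convex body is the Ulam floating body of Huang, Slomka, and Werner~\cite{HSW}. For $v\in\Sp$,
\begin{equation}\label{eq:hZ}
h(Z_\delta M,v)=\min_{s\in\R}\Bigl(\delta s+\int_M(\pair xv-s)_+\,dx\Bigr).
\end{equation}
Indeed, ``$\le$'' is clear, and equality is attained by the indicator of a set $M\cap\{\pair xv>s\}$ of volume $\delta$. The following lemma is a limiting case of the random set inequalities of Paouris and Pivovarov~\cite{PP}. We give a direct proof.

\begin{lem}\label{lem:ulam}
If $V_n(M)=\kappa_n$, then $V_n(Z_\delta M)\ge V_n(Z_\delta B^n)$.
\end{lem}

\begin{proof}
Let $M'$ be the Steiner symmetral of $M$ about $e^\perp$, $e\in\Sp$, and let $z=\int xg(x)\,dx\in Z_\delta M'$. For $y\in e^\perp$, let $\ell(y)$ be the length of $M\cap(y+\R e)$ and let $m(y)\le\ell(y)$ be the integral of $g$ over $y+\R e$. Then
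\[
2|\pair ze|\le\int_{e^\perp}m(\ell-m)\,dy .
\]
Let $M^+$ and $M^-$ consist of the top and the bottom portions of length $m(y)$ of all fibres of $M$. The points $z^\pm=\int_{M^\pm}x\,dx$ lie in $Z_\delta M$ and have the same projection onto $e^\perp$ as $z$. In each fibre, the increasing measure preserving map from the bottom to the top portion moves almost every point by at least $\ell-m$. Hence $\pair{z^+-z^-}{e}\ge2|\pair ze|$. This shows that $Z_\delta M'$ is contained in the Steiner symmetral of $Z_\delta M$, and so $V_n(Z_\delta M')\le V_n(Z_\delta M)$.

A suitable sequence of successive Steiner symmetrals of $M$ converges to $B^n$ in measure \cite[Appendix]{BLL} and stays in a fixed ball. By \eqref{eq:hZ}, the associated bodies converge to $Z_\delta B^n$.
\end{proof}

Let now $\psi$ be a convex profile. Since $\psi-t\psi'\ge0$, the derivative $\psi'$ is bounded, and
\begin{equation}\label{eq:psi}
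\psi(t)=c_0+c_1t+\int_{(-1,1)}(t-s)_+\,d\nu(s)
\end{equation}
with the finite measure $\nu=\psi''\ge0$. We put
\[
r_\psi=\frac{p_n}{n-1}\int_{(-1,1)}(1-s^2)^{\frac{n+1}2}d\nu(s).
\]

\begin{lem}\label{lem:key}
If $\varphi$ is normalized and $\mu$ is admissible, then
\[
I_\psi(\varphi-1,\mu)\ge-r_\psi(|\mu|-1).
\]
\end{lem}

\begin{proof}
Let $M$ be the star body with radial function $\rho=\varphi^{1/(n+1)}$, so that $V_n(M)=\kappa_n$. For $s\in(-1,1)$, let $\delta=V_n(B^n\cap\{x_1>s\})$. Then $Z_\delta B^n$ is the centered ball of radius
\[
\varrho_s=\delta s+\int_{B^n}(x_1-s)_+\,dx=\frac{\kappa_{n-1}}{n+1}(1-s^2)^{\frac{n+1}2}.
\]
By \eqref{eq:hZ}, admissibility, and Lemma~\ref{lem:ulam},
\begin{align*}
\int_{\Sp}\int_{\R^n}(\mathbf 1_M-\mathbf 1_{B^n})(x)\,(\pair xv-s)_+\,dx\,d\mu(v)
&\ge\int_{\Sp}\bigl(h(Z_\delta M,v)-\varrho_s\bigr)d\mu(v)\\
&\ge-\varrho_s(|\mu|-1).
\end{align*}
Extend $\psi$ to $\R$ by \eqref{eq:psi} and integrate with respect to $\nu$. The terms $c_0$ and $c_1t$ contribute nothing, since $V_n(M)=\kappa_n$ and $\mu$ is centered. Thus
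\begin{equation}\label{eq:k1}
\int_{\Sp}\int_{\R^n}(\mathbf 1_M-\mathbf 1_{B^n})(x)\,\psi(\pair xv)\,dx\,d\mu(v)\ge-\frac{n\kappa_n}{n+1}\,r_\psi(|\mu|-1).
\end{equation}
The extension still satisfies $\psi-t\psi'\ge0$. Hence $\psi(rt)\le r\psi(t)$ for $r\ge1$, and $\psi(rt)\ge r\psi(t)$ for $0<r\le1$. Using the first where $\rho\ge1$ and the second where $\rho\le1$, the inner integral in \eqref{eq:k1} equals
\[
n\kappa_n\int_{\Sp}\int_1^{\rho(u)}\psi(r\pair uv)\,r^{n-1}dr\,du\le\frac{n\kappa_n}{n+1}\int_{\Sp}(\varphi(u)-1)\psi(\pair uv)\,du.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{A}]
Let $\psi$ be the profile of $L$. As $I_\psi(1,\mu)=[\psi]|\mu|$, Lemma~\ref{lem:key} reads
\[
I_\psi(\varphi,\mu)\ge[\psi]+([\psi]-r_\psi)(|\mu|-1).
\]
Integration by parts gives
\[
r_\psi\le\frac{p_n}{n-1}\int_{(-1,1)}(1-s^2)^{\frac{n-1}2}d\nu(s)=[t\psi']=[\psi]-[\A_1\psi].
\]
So $\psi$ satisfies \eqref{eq:star}, and does so strictly unless $L$ is a segment. Lemma~\ref{lem:red} now gives all claims, apart from the equality cases for $\Pi_{n-1}$. These are the ellipsoids by Petty's theorem~\cite{Pet71}.
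\end{proof}

\section{Proof of Theorem \ref{B}}

In this section, we first reduce Theorem~\ref{B} to double cones. Flat cones are then treated by estimating the curvature of $G_f\varphi$, and thin cones by a perturbation of Lemma~\ref{lem:key}. For $n\ge7$, the two arguments together cover all cones. We conclude with the proof of Corollary~\ref{C} and with examples.

The profiles of the segment, the double cones, and the disk are
\[
f_\tau(t)=\max\bigl\{|t|,\tau\sqrt{1-t^2}\bigr\}\quad(0\le\tau<\infty),\qquad f_\infty(t)=\sqrt{1-t^2}.
\]
For $0<\tau<\infty$, we use throughout the notation
\[
z=\tau^2,\qquad b=\frac{\tau}{\sqrt{1+z}},\qquad c=\sqrt{1-b^2}=\frac1{\sqrt{1+z}} .
\]
The two terms in $f_\tau$ agree at $|t|=b$, and
\begin{equation}\label{eq:sub}
1-t^2=c^2\bigl(1+z(1-s^2)\bigr)\qquad\text{for }t=bs .
\end{equation}

\begin{lem}\label{lem:dec}
The profile of an origin-symmetric body of revolution $L$ has the form $a_\infty f_\infty+\int_{[0,\infty)}f_\tau\,d\nu(\tau)$, where $a_\infty\ge0$ and $\nu\ge0$ is a finite measure with finite first moment.
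\end{lem}

\begin{proof}
For a unit vector $w\perp\bar e$, the function $\Psi(y)=h(L,y\bar e+w)$ is even and convex, and its slope tends to $h(L,\bar e)$ as $y\to\infty$. Hence $\Psi(y)=\Psi(0)+\int(y-\tau)_+\,d\nu(\tau)$ for $y\ge0$, with a measure $\nu\ge0$ on $[0,\infty)$ of mass $h(L,\bar e)$. From $\Psi(y)\ge y\,h(L,\bar e)$ we get $\int\min\{y,\tau\}\,d\nu\le\Psi(0)$, and thus $a_\infty=\Psi(0)-\int\tau\,d\nu\ge0$. So $\Psi(y)=a_\infty+\int\max\{y,\tau\}\,d\nu$, and the claim follows by homogeneity.
\end{proof}

For flat cones we need two determinant estimates, the first of which is classical. Define $s_1,s_2\in(0,1)$ by
\[
\frac1{s_1}=1+\frac2{n-1},\qquad\frac1{s_2}=1+\frac2{(n-1)(n-2)} .
\]

\begin{lem}\label{lem:det}
Let $d=n-1$, let $\chi\in C(\mathbb S^{d-1})$ be positive, and put
\[
\Sigma=d\int_{\mathbb S^{d-1}}\chi(w)\,w\otimes w\,dw,\qquad\Sigma'=\frac{(\tr\Sigma)\,\mathrm{Id}-\Sigma}{d-1}.
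\]
Then $(\det\Sigma)^{1/d}\ge\|\chi\|_{s_1}$ and $(\det\Sigma')^{1/d}\ge\|\chi\|_{s_2}$.
\end{lem}

\begin{proof}
We have $\int\chi(w)\pair{\Sigma^{-1}w}w\,dw=1$ and, by the formula for the volume of an ellipsoid, $\int\pair{\Sigma^{-1}w}w^{-d/2}dw=(\det\Sigma)^{1/2}$. H\"older's inequality yields $\int\chi^{d/(d+2)}\le(\det\Sigma)^{1/(d+2)}$, which is the first claim.

For the second, assume that $\|\chi\|_1=1$. Let $\sigma_j>0$ be the eigenvalues of $\Sigma$ and let $e_k$ be their normalized elementary symmetric means. Then $e_1=1$ and $e_2=1-y^2$, where $y\in[0,1)$ is given by $\sum(\sigma_j-1)^2=d(d-1)y^2$. Since $\sum(\sigma_j-1)=0$, the Cauchy--Schwarz inequality gives $\sigma_j-1\le(d-1)y$. So the eigenvalues $x_j=1-(\sigma_j-1)/(d-1)$ of $\Sigma'$ are at least $1-y$. They have the same sum and the same sum of squares as the $d$ numbers
\[
1-y,\quad1+\frac y{d-1},\ \dots,\ 1+\frac y{d-1}.
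\]
If $y>0$, let $P$ be the quadratic polynomial which interpolates $\log$ at $1-y$ and, with multiplicity two, at $1+y/(d-1)$. As $\log'''>0$, we have $\log\ge P$ on $[1-y,\infty)$. Summing over the $x_j$ gives
\[
\det\Sigma'\ge(1-y)\Bigl(1+\frac y{d-1}\Bigr)^{d-1}\ge1-y^2=e_2,
\]
which also holds for $y=0$. By Newton's inequalities, $e_2^{d-1}\ge e_1^{d-2}e_d=\det\Sigma$. Hence $(\det\Sigma')^{1/d}\ge\|\chi\|_{s_1}^{1/(d-1)}\ge\|\chi\|_{s_2}$, by the first claim and H\"older's inequality.
\end{proof}

The next estimate rests on expressing the curvature of $G_f\varphi$ by second moments. For centroid bodies, this idea goes back to Petty~\cite{Pet61}.

\begin{lem}\label{lem:curv}
Let $f$ be the profile of a body of revolution $L$ which is not a point, and put
\[
\lambda=1-\frac{(n-2)[\A_1f]}{(n-1)[f]},\qquad\frac1s=\frac\lambda{s_1}+\frac{1-\lambda}{s_2}.
\]
Then $\lambda\in[0,1]$, and $\vr(G_f\varphi)\ge[f]\,\|\varphi\|_s$ for every positive $\varphi\in C(\Sp)$.
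\end{lem}

\begin{proof}
By averaging rotated copies of $L$ with a smooth zonal weight and adding a small ball, we can approximate $L$ by bodies of revolution of class $C^\infty_+$. Their support points converge almost everywhere and are bounded, so $[\A_1f]$ converges by dominated convergence. We may therefore assume that $L$ is of class $C^\infty_+$. Then $G=G_f\varphi$ is of class $C^2_+$.

For $v\in\Sp$ and $|t|<1$, let $\chi_{v,t}(w)=\varphi(tv+\sqrt{1-t^2}\,w)$ on $\Sp\cap v^\perp$, and let $\Sigma_{v,t}$, $\Sigma'_{v,t}$ be the corresponding matrices from Lemma~\ref{lem:det}. Differentiating under the integral gives
\[
D^2h(G,v)=\frac{p_n}{n-1}\int_{-1}^1\bigl(\A_2f(t)\,\Sigma_{v,t}+(n-2)\A_1f(t)\,\Sigma'_{v,t}\bigr)(1-t^2)^{\frac{n-3}2}dt .
\]
The choice $\varphi=1$ shows that $(n-1)[f]=[\A_2f]+(n-2)[\A_1f]$, so $\lambda=[\A_2f]/((n-1)[f])\in[0,1]$. For $k=1,2$ and every $t$, Jensen's inequality gives
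\[
\int_{\Sp}\|\chi_{v,t}\|_{s_k}\,dv\ge\Bigl(\int_{\Sp}\|\chi_{v,t}\|_{s_k}^{s_k}\,dv\Bigr)^{1/s_k}=\|\varphi\|_{s_k}.
\]
By \eqref{eq:aff}, Minkowski's determinant inequality, and Lemma~\ref{lem:det}, it follows that
\[
\frac{\vr(G)}{[f]}\ge\lambda\|\varphi\|_{s_1}+(1-\lambda)\|\varphi\|_{s_2}\ge\|\varphi\|_{s_1}^\lambda\|\varphi\|_{s_2}^{1-\lambda}\ge\|\varphi\|_s.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:flat}
If $n\ge7$ and $\frac9{8(n-4)}\le\tau^2\le\infty$, then $f_\tau$ satisfies \eqref{eq:star} strictly.
\end{prop}

\begin{proof}
It suffices to show that $1/s<1+1/n$ in Lemma~\ref{lem:curv}. Indeed, then $I_{f_\tau}(\varphi,\mu)\ge[f_\tau]\|\varphi\|_s>[f_\tau]$ for every normalized $\varphi\ne1$, while $I_{f_\tau}(1,\mu)=[f_\tau]|\mu|$.

Let $\tau<\infty$. We have $\A_1f_\tau=\tau/\sqrt{1-t^2}$ for $|t|<b$, and $\A_1f_\tau=0$ for $|t|>b$. By \eqref{eq:sub}, $[\A_1f_\tau]=2p_nc^{n-3}\xi$, where, by Bernoulli's inequality,
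\[
\xi=z\int_0^1\bigl(1+z(1-y^2)\bigr)^{\frac{n-4}2}dy\ge z\Bigl(1+\frac{n-4}3z\Bigr)\ge\frac{99}{64(n-4)}.
\]
The identity
\begin{equation}\label{eq:rec}
(n-1)\int_0^b(1-t^2)^{\frac{n-2}2}dt=bc^{n-2}+(n-2)\int_0^b(1-t^2)^{\frac{n-4}2}dt
\end{equation}
yields $(n-1)[f_\tau]=2p_nc^{n-3}+(n-2)[\A_1f_\tau]$. Hence
\[
\lambda=\frac1{1+(n-2)\xi},\qquad\frac1s-1=\frac{2(1+\xi)}{(n-1)(1+(n-2)\xi)} .
\]
The last quantity is less than $1/n$ if and only if $(n^2-5n+2)\xi>n+1$. By the bound on $\xi$, this follows from $35n^2-303n+454>0$, which is true for $n\ge7$.

For $\tau=\infty$, identity \eqref{eq:rec} with $b=1$ gives $\lambda=0$, and $\frac2{(n-1)(n-2)}<\frac1n$.
\end{proof}

The profile of a thin double cone is a convex profile plus a small non-negative function. The second part is controlled by the following lemma, whose proof applies the usual estimate for infimal convolutions to a Wulff shape.

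\begin{lem}\label{lem:bump}
Let $\omega\ge0$ be a Lipschitz function on $[-1,1]$, let $T\in C(\Sp)$ be non-negative, and let $\mu$ be admissible. Then for every $a>0$,
\[
I_\omega(T,\mu)\ge[\omega]\,\|T\|_1-a(|\mu|-1)-\frac{[(1-t^2)\omega'^2]}{2(n-1)a}\,\|T-1\|_2^2 .
\]
\end{lem}

\begin{proof}
Write $\omega_v=\omega(\pair v\cdot)$, and let $w_k$ be the $L^2$ norm of the component of $\omega_v$ in the spherical harmonics of degree $k$. The Legendre polynomials $P_k$ of dimension $n$ satisfy $P_k(1)=1$ and $|P_k'|\le k(k+n-2)/(n-1)$ on $[-1,1]$. Moreover, $\sum k(k+n-2)w_k^2$ is the Dirichlet energy $[(1-t^2)\omega'^2]$ of $\omega_v$. Thus
\[
\|\omega_u-\omega_v\|_2^2=2\sum_kw_k^2\bigl(1-P_k(\pair uv)\bigr)\le\frac{[(1-t^2)\omega'^2]}{n-1}\,|u-v|^2 .
\]
Since $\omega_u-\omega_v$ has mean zero, the function $g(v)=\int T\omega_v\ge0$ satisfies $|g(u)-g(v)|\le\ell|u-v|$, with $\ell^2=[(1-t^2)\omega'^2]\,\|T-1\|_2^2/(n-1)$.

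Let $C=\{x:\pair xv\le a+g(v)\text{ for all }v\in\Sp\}$, and let $\rho\ge a$ be its radial function. For each $u\in\Sp$ there is a $v\in\Sp$ with $\rho(u)\pair uv=a+g(v)$. Consequently,
\[
\rho(u)=a+g(v)+\frac{\rho(u)}2|u-v|^2\ge a+g(u)-\ell|u-v|+\frac a2|u-v|^2\ge a+g(u)-\frac{\ell^2}{2a}.
\]
As $h(C,\cdot)\le a+g$, admissibility gives
\[
a|\mu|+I_\omega(T,\mu)\ge\vr(C)=\|\rho\|_n\ge\|\rho\|_1\ge a+[\omega]\|T\|_1-\frac{\ell^2}{2a}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:thin}
If $n\ge7$ and $0<\tau^2\le\frac9{8(n-4)}$, then $f_\tau$ satisfies \eqref{eq:star} strictly.
\end{prop}

\begin{proof}
Write $f_\tau=\psi+\omega$, where
\[
\psi(t)=\max\{|t|,b\},\qquad\omega(t)=\tau\bigl(\sqrt{1-t^2}-c\bigr)_+ .
\]
Here $\psi$ is the convex profile of $\conv(bB^n\cup\{\pm\bar e\})$. Put $d=n-1$, $N=(n+1)/n$, and
\begin{gather*}
\gamma=\frac1{1+dz},\qquad\theta=\frac{d(1+\gamma)}{3n},\qquad\alpha=\frac{(1-\gamma)b}{2n}=\frac{\gamma dzb}{2n},\\
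a=[\psi]-\frac{r_\psi}\gamma,\qquad\beta=\frac{[(1-t^2)\omega'^2]}{2da}.
\end{gather*}

\emph{Step 1: We show that}
\begin{equation}\label{eq:const}
a>0,\qquad N\beta\le\tfrac49\alpha,\qquad\theta[\omega]\le\tfrac89\alpha .
\end{equation}
Let $m=2p_nc^{n-1}/d$, $w(s)=(1+z(1-s^2))^{(n-3)/2}$, and $J=\int_0^1w(s)\,ds$. By \eqref{eq:sub},
\[
[\psi]=m(1+dzJ),\qquad r_\psi=\frac m{1+z},\qquad[(1-t^2)\omega'^2]=mdbz^2\int_0^1s^2w(s)\,ds\le\frac{mdbz^2J}3,
\]
where the inequality is Chebyshev's, as $w$ is decreasing. Bernoulli's inequality gives $J\ge1+(n-3)z/3$, and hence $(1+z)J\ge1+nz/3$. Moreover, $3+nz\le\frac{45}8<\frac{35}6\le\frac{n(n-2)}{n-1}$. Therefore
\[
a=mzJ\Bigl(d-\frac{d-1}{(1+z)J}\Bigr)\ge mzJ\Bigl(1+\frac{n(n-2)z}{3+nz}\Bigr)\ge\frac{mzJ}\gamma>0 .
\]
So $\beta\le\gamma bz/6$, and $N\beta/\alpha\le\frac{n+1}{3(n-1)}\le\frac49$.

For $|t|\le b$ we have $\omega(t)\le b(b^2-t^2)/(2c^2)$ and $(1-t^2)^{(n-3)/2}\le1-t^2$. Integrating gives $[\omega]\le\frac23p_nb^2z(1-b^2/5)$, and thus
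\[
\frac{\theta[\omega]}\alpha=\frac{2(2+dz)}{3zb}[\omega]\le\frac49\,\eta,\qquad\eta=p_nb\Bigl(1-\frac{b^2}5\Bigr)(2+dz).
\]
We need $\eta\le2$. If $n\ge8$, this holds because $dz\le\frac{63}{32}<2$ and
\[
p_n^2b^2\le\frac{9(n-1)}{2\pi(8n-23)}\le\frac{63}{82\pi}<\frac14 .
\]
If $n=7$, then $p_n=\frac{15}{16}$, $z\le\frac38$, and $b^2\le\frac3{11}$. Since $\eta$ increases with $z$, we get $\eta\le\frac{663}{176}\sqrt{3/11}<2$. This proves \eqref{eq:const}.

\emph{Step 2: The contribution of $\psi$.} Let $\varphi$ be normalized and $\mu$ admissible. Write $\varphi=(1+x)^N$, where $x\in C(\Sp)$ has mean zero and $x>-1$. Then $\varphi_\gamma=(1+\gamma x)^N$ is normalized as well. Define $R$ by
\[
\varphi=1+\gamma^{-1}(\varphi_\gamma-1)+R .
\]
As a function of $x$, $R$ vanishes at $0$ and has derivative $N((1+x)^{1/n}-(1+\gamma x)^{1/n})$. Hence
\[
R=\frac Nn\,x^2\int_0^1\int_\gamma^1r\,(1+rsx)^{-d/n}\,ds\,dr .
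\]
The measure $r\,ds\,dr$ has mass $(1-\gamma)/2$, and the mean of $rs$ with respect to it is $(1+\gamma)/3$. Using $(1+y)^{d/n}\le1+\frac dn y$ and then Jensen's inequality, we obtain
\begin{equation}\label{eq:R}
bR\ge N\alpha\,\frac{x^2}{1+\theta x}\ge0 .
\end{equation}
Lemma~\ref{lem:key} for $\varphi_\gamma$, together with $\psi\ge b$, now gives
\begin{equation}\label{eq:p1}
I_\psi(\varphi,\mu)\ge[\psi]|\mu|-\frac{r_\psi}\gamma(|\mu|-1)+b|\mu|\,\|R\|_1=[\psi]+a(|\mu|-1)+b|\mu|\,\|R\|_1 .
\end{equation}

\emph{Step 3: The contribution of $\omega$.} Let $T=\min\{(1+Nx)_+,\,1+N/\theta\}$. Then $0\le T\le\varphi$, so $I_\omega(\varphi,\mu)\ge I_\omega(T,\mu)$. Add the estimate of Lemma~\ref{lem:bump} to \eqref{eq:p1}. The terms $a(|\mu|-1)$ cancel, and since $x$ has mean zero,
\begin{equation}\label{eq:p2}
I_{f_\tau}(\varphi,\mu)\ge[f_\tau]+b(|\mu|-1)\|R\|_1+\int_{\Sp}E(u)\,du,
\end{equation}
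where
\[
E=bR+[\omega](T-1-Nx)-\beta(T-1)^2 .
\]
We claim that $E\ge0$. Where $\theta x\le1$, we have $T\ge1+Nx$ and $|T-1|\le N|x|$. So \eqref{eq:const} and \eqref{eq:R} give $E\ge N\alpha x^2(\frac12-\frac49)\ge0$. Where $X=\theta x>1$, we have $T-1=N/\theta$, and they give
\[
E\ge\frac{N\alpha}{\theta^2}\Bigl(\frac{X^2}{1+X}-\frac89(X-1)-\frac49\Bigr)=\frac{N\alpha}{\theta^2}\cdot\frac{(X-2)^2}{9(1+X)}\ge0 .
\]
Thus \eqref{eq:p2} implies \eqref{eq:star}. Finally, let $|\mu|>1$. If $\varphi\ne1$, then $\|R\|_1>0$ and the inequality is strict by \eqref{eq:p2}. If $\varphi=1$, then $I_{f_\tau}(\varphi,\mu)=[f_\tau]|\mu|>[f_\tau]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The convex profile $f_0$ satisfies \eqref{eq:star}, as was shown in the proof of Proposition~\ref{A}. By Propositions~\ref{prop:flat} and~\ref{prop:thin}, every $f_\tau$ with $0<\tau\le\infty$ satisfies \eqref{eq:star} strictly. Both sides of \eqref{eq:star} are linear in $f$. Hence, by Lemma~\ref{lem:dec}, the profile of $L$ satisfies \eqref{eq:star}, and does so strictly unless $L$ is a segment. Lemma~\ref{lem:red} and Petty's equality conditions for $\Pi_{n-1}$ complete the proof.
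\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
If one summand is trivial, the claim follows from \cite[Corollary~C]{HKS}, or from \eqref{eq:main} and \eqref{eq:quer}. Otherwise, let $V_n(K)=\kappa_n$. By the reverse Minkowski inequality,
\[
\vr(\Phi_i^\circ K)^{-1}=\|h(\Phi_iK,\cdot)\|_{-n}\ge\|h(\Phi_i'K,\cdot)\|_{-n}+\|h(\Phi_i''K,\cdot)\|_{-n},
\]
with equality for $K=B^n$. Both terms on the right are minimized by $B^n$. If a body other than a ball minimizes both, then $i=n-1$ and both summands are multiples of $\Pi_{n-1}$. The last statement follows from the description of the even elements of $\MVal_{n-1}$ in \cite{Schu}.
\end{proof}

We now check that these results go beyond \cite{HKS} in every degree $i\ge2$.

\begin{exl}\label{ex}
Let $2\le i\le n-1$, and let $\Phi_i$ be generated by an origin-symmetric body whose profile $f$ is not differentiable at some $b\in(0,1)$. Examples are $f_\tau$, $0<\tau<\infty$, and the convex profile $\max\{|t|,b\}$. We claim that there is no finite signed measure $\sigma$ on $\Gr_{i,n}$ with $h(\Phi_iK,\bar e)=\int V_i(K|E)\,d\sigma(E)$ for all $K$.

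Let $D=B^n\cap\bar e^\perp$, $K_r=\conv(D\cup\{\pm r\bar e\})$, and $s=(1+r^2)^{-1/2}$, where $r>0$. The measure $S_i(K_r,\cdot)$ vanishes where $|\pair{\bar e}v|>s$. Where $|\pair{\bar e}v|<s$, it agrees with $S_i(D,\cdot)$, which has a smooth density there. The two remaining parallels come from the lateral surface, and their mass is a positive constant times $s^{-1}(1-s^2)^{(n-1-i)/2}$. By \eqref{eq:gen}, $r\mapsto h(\Phi_iK_r,\bar e)$ is therefore not differentiable at the point where $s=b$.

On the other hand, $V_i(K_r|E)$ is differentiable in $r$ for every $E$. If $\bar e\in E$, it is linear. Otherwise, $K_r|E$ is the image of $\conv(B^i\cup\{\pm ry\})$ under a linear map, where $y\in\R^i$ and the map depend only on $E$. The volume of this hull is constant for $r|y|\le1$, smooth for $r|y|>1$, and exceeds $\kappa_i$ by $O((r|y|-1)^{(i+1)/2})$. These functions are locally Lipschitz in $r$, uniformly in $E$, so $\int V_i(K_r|E)\,d\sigma(E)$ is differentiable. This proves the claim.
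\end{exl}

\section{Existence of Extremals}

In this section, we prove Theorem~\ref{D}. Two known results are needed. First, every $\Phi_i\in\MVal_i$ has a representation \eqref{eq:gen}, valid almost everywhere, with $f(\pair{\bar e}\cdot)\in L^1(\Sp)$, see \cite{Dor,SW}. In particular, $\Phi_i(-K)=-\Phi_iK$, so even valuations take origin-symmetric values. Second, by Klain's theorem~\cite{Kla}, an even, continuous, translation invariant, real valued valuation of degree $i$ is determined by its values on the balls $B_E=B^n\cap E$, $E\in\Gr_{i,n}$.

Besides $\Pi_i$, we use the even valuation $\overline{\mathrm M}_i\in\MVal_i$ for which $h(\overline{\mathrm M}_iK,u)$ is the mean of $V_i(K|F)$ over all $F\in\Gr_{i,n}$ containing $u$ (see \cite{GW,BOS}). Both have non-negative Crofton measures. The bodies $\Pi_iB_E$ and $\overline{\mathrm M}_iB_E$ are balls of positive radius in $E^\perp$ and $E$, respectively.

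\begin{lem}\label{lem:tri}
If $\Phi_i\in\MVal_i$ is even and not a multiple of $\Pi_i$ or $\overline{\mathrm M}_i$, then there is a $c>0$ such that $\Phi_iK\supseteq c\,W_{n-i}(K)B^n$ for all $K\in\K^n$.
\end{lem}

\begin{proof}
For an origin-symmetric $C\in\K^n$ and $v\in\Sp$, let
\[
q(C,v)=\int_{\Sp}\pair{\nabla h(C,u)}v\pair uv\,du=\int_{\Sp}h(C,u)\bigl((n+1)\pair uv^2-1\bigr)du,
\]
where the equality is the divergence theorem on $\Sp$. Clearly, $q(C,v)\le h(C,v)$. If $u'$ is the reflection of $u$ in $v^\perp$, then $\pair{\nabla h(C,u)-\nabla h(C,u')}v\pair uv$ is non-negative by convexity, and it tends to $2h(C,v)$ as $u\to v$. Hence $q(C,v)\ge0$, with equality if and only if $h(C,v)=0$.

By \eqref{eq:gen} and the Funk--Hecke theorem, there are $\alpha,\beta\in\R$, depending only on $\Phi_i$, such that
\begin{equation}\label{eq:q}
q(\Phi_iK,v)=\alpha\bigl(nW_{n-i}(K)-Q(K,v)\bigr)+\beta\,Q(K,v),
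\end{equation}
where $Q(K,v)=(n-i)\int\pair vw^2\,dS_i(K,w)\ge0$. The measure $S_i(B_E,\cdot)$ is uniform on $\Sp\cap E^\perp$. So $Q(B_E,v)=0$ for $v\in E$, and $Q(B_E,v)=nW_{n-i}(B_E)$ for $v\in E^\perp$. It follows that $\alpha,\beta\ge0$, that $\alpha=0$ if and only if $\Phi_iB_E\subseteq E^\perp$, and that $\beta=0$ if and only if $\Phi_iB_E\subseteq E$. In these two cases, $\Phi_iB_E$ is a centered ball in $E^\perp$ or in $E$, by symmetry and equivariance. Klain's theorem then shows that $\Phi_i$ is a multiple of $\Pi_i$ or $\overline{\mathrm M}_i$. Therefore $\alpha,\beta>0$.

For $\overline{\mathrm M}_i$ itself, the coefficients are $\alpha>0$ and $\beta=0$, so \eqref{eq:q} shows that $Q(K,v)\le nW_{n-i}(K)$ for all $K$ and $v$. Returning to $\Phi_i$, we obtain
\[
h(\Phi_iK,v)\ge q(\Phi_iK,v)\ge n\min\{\alpha,\beta\}\,W_{n-i}(K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
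For multiples of $\Pi_i$ and $\overline{\mathrm M}_i$, balls are maximizers by \cite[Corollary~C]{HKS}. For any other even $\Phi_i$, Lemma~\ref{lem:tri} bounds \eqref{eq:prod} by a constant times $V_n(K)^i/W_{n-i}(K)^n$, and we can conclude as in \cite[Section~5]{HKS}. This ratio is bounded by \eqref{eq:quer}. By \cite[Lemma~5.1]{HKS}, it tends to zero along every sequence converging to a body of dimension between $1$ and $n-1$. Take a maximizing sequence of bodies of diameter $1$ containing the origin. A subsequence converges, the limit must have non-empty interior, and it is a maximizer by continuity.

Now let $1\le i\le n/2$ and $j=n+1-i$, so that $j>i$. For $0<\varepsilon<1$, consider the flat cone $K_\varepsilon=\conv((B^n\cap\bar e^\perp)\cup\{\varepsilon\bar e\})\subseteq B^n$. Below, $c_1,c_2,c_3>0$ depend only on $n$. Let $C=K_\varepsilon\cap(F+y)$, where $F\in\Gr_{j,n}$ and $F+y$ meets the interior of $K_\varepsilon$. Almost all non-empty sections are of this kind.

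The Steiner point $s(C)$ is the mean over $v\in\Sp\cap F$ of the point of $C$ with outer normal $v$ (see \cite[Section~5.4]{Sch}). If this point does not lie in $\bar e^\perp$, then $v$ is the projection onto $F$ of a normal vector of $K_\varepsilon$ at a point off the base. That is, $v$ is a positive multiple of $(\bar e+\varepsilon w)|F$ for some $w\in B^n$. These $v$ form a set of measure at most $c_1(\varepsilon/\|\bar e|F\|)^{j-1}$. Since $0\le\pair x{\bar e}\le\varepsilon$ on $C$, we get
\[
h(C-s(C),-\bar e)\le\pair{s(C)}{\bar e}\le c_1\varepsilon^j\,\|\bar e|F\|^{1-j}.
\]
The function $\|\bar e|F\|^{1-j}$ is integrable over $\Gr_{j,n}$, and only $y\in B^n$ contribute. Hence $h(\mathrm M_jK_\varepsilon,-\bar e)\le c_2\varepsilon^j$, and also $\mathrm M_jK_\varepsilon\subseteq c_2B^n$. So the polar body contains the ball $c_2^{-1}B^n$ and the point $-c_2^{-1}\varepsilon^{-j}\bar e$. As $V_n(K_\varepsilon)=\kappa_{n-1}\varepsilon/n$, it follows that
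\[
V_n(\mathrm M_j^\circ K_\varepsilon)\,V_n(K_\varepsilon)^i\ge c_3\,\varepsilon^{i-j}\to\infty\qquad\text{as }\varepsilon\to0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} A.~Berg and F.~E.~Schuster, \emph{Lutwak--Petty projection inequalities for Minkowski valuations and their duals}, J. Math. Anal. Appl. \textbf{490} (2020), 124190.

\bibitem{BLL} H.~J.~Brascamp, E.~H.~Lieb, and J.~M.~Luttinger, \emph{A general rearrangement inequality for multiple integrals}, J. Funct. Anal. \textbf{17} (1974), 227--237.

\bibitem{BO} L.~Brauner and O.~Ortega-Moreno, \emph{Convexity and area measures}, arXiv:2612.48972.

\bibitem{BOS} L.~Brauner, O.~Ortega-Moreno, and F.~E.~Schuster, \emph{Radon transforms of projection functions and Aleksandrov--Fenchel inequalities}, arXiv:2610.18268.

\bibitem{Dor} F.~Dorrek, \emph{Minkowski endomorphisms}, Geom. Funct. Anal. \textbf{27} (2017), 466--488.

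\bibitem{GW} P.~Goodey and W.~Weil, \emph{The determination of convex bodies from the mean of random sections}, Math. Proc. Cambridge Philos. Soc. \textbf{112} (1992), 419--430.

\bibitem{Gro} H.~Groemer, \emph{Geometric applications of Fourier series and spherical harmonics}, Cambridge University Press, 1996.

\bibitem{HaS} C.~Haberl and F.~E.~Schuster, \emph{Affine vs. Euclidean isoperimetric inequalities}, Adv. Math. \textbf{356} (2019), 106811.

\bibitem{HKS} G.~C.~Hofst\"atter, P.~Kniefacz, and F.~E.~Schuster, \emph{Affine quermassintegrals and even Minkowski valuations}, arXiv:2410.23720.

\bibitem{HoS} G.~C.~Hofst\"atter and F.~E.~Schuster, \emph{Blaschke--Santal\'o inequalities for Minkowski and Asplund endomorphisms}, Int. Math. Res. Not. (2023), no.~2, 1378--1419.

\bibitem{HSW} H.~Huang, B.~A.~Slomka, and E.~M.~Werner, \emph{Ulam floating bodies}, J. Lond. Math. Soc. \textbf{100} (2019), 425--446.

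\bibitem{Kla} D.~A.~Klain, \emph{Even valuations on convex bodies}, Trans. Amer. Math. Soc. \textbf{352} (2000), 71--93.

\bibitem{Lut85} E.~Lutwak, \emph{Mixed projection inequalities}, Trans. Amer. Math. Soc. \textbf{287} (1985), 91--105.

\bibitem{Lut86} E.~Lutwak, \emph{On some affine isoperimetric inequalities}, J. Differential Geom. \textbf{23} (1986), 1--13.

\bibitem{MY} E.~Milman and A.~Yehudayoff, \emph{Sharp isoperimetric inequalities for affine quermassintegrals}, J. Amer. Math. Soc. \textbf{36} (2023), 1061--1101.

\bibitem{OAI} OpenAI, \emph{Petty's projection-volume conjecture in dimensions at least four}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{OS} O.~Ortega-Moreno and F.~E.~Schuster, \emph{Fixed points of Minkowski valuations}, Adv. Math. \textbf{392} (2021), 108017.

\bibitem{PP} G.~Paouris and P.~Pivovarov, \emph{A probabilistic take on isoperimetric-type inequalities}, Adv. Math. \textbf{230} (2012), 1402--1422.

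\bibitem{Pet61} C.~M.~Petty, \emph{Centroid surfaces}, Pacific J. Math. \textbf{11} (1961), 1535--1547.

\bibitem{Pet71} C.~M.~Petty, \emph{Isoperimetric problems}, Proc. Conf. Convexity and Combinatorial Geometry, Univ. Oklahoma, Norman, 1971, 26--41.

\bibitem{Sch} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second expanded edition, Cambridge University Press, 2014.

\bibitem{Schu} F.~E.~Schuster, \emph{Convolutions and multiplier transformations of convex bodies}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5567--5591.

\bibitem{SW} F.~E.~Schuster and T.~Wannerer, \emph{Minkowski valuations and generalized valuations}, J. Eur. Math. Soc. \textbf{20} (2018), 1851--1884.

\end{thebibliography}

\end{document}
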